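\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\DerH}{\mathrm{Der}_{\mathcal{M}^H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\ot}{\otimes}
\newcommand{\trl}{\vartriangleright}
\newcommand{\bu}{\mathbin{\scriptstyle\bullet}}
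\newcommand{\wt}{\widetilde}

\title{Braided gauge transformations over $S^4_\theta$ \\ from a single fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aschieri, Landi and Pagani determined the braided Lie algebras of infinitesimal gauge transformations of the instanton bundle and of the orthogonal bundle over the noncommutative four-sphere. We give one short proof for both bundles. The generators and the $so(5)$ decomposition are obtained together, by restricting highest weight vectors to one fibre. All the brackets follow from one formula.
\end{abstract}

\maketitle
\tableofcontents
\parskip=.75ex
\allowdisplaybreaks[4]

\section{Introduction}

An infinitesimal gauge transformation of a principal bundle is a vector field on the total space which is tangent to the fibres and invariant under the structure group. On coordinate algebras it is an equivariant derivation that kills the functions on the base. For a noncommutative bundle with a triangular Hopf algebra of symmetries, Aschieri, Landi and Pagani \cite{ALP1} replace derivations by braided derivations, and the gauge algebra becomes a braided Lie algebra.

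The main result of their sequel \cite{ALP2} is the determination of this algebra for two bundles over the sphere $S^4_\theta$ of \cite{CL}, the instanton bundle \cite{LS} and the orthogonal bundle \cite{Var,ABPS}. It consists of ten module generators, their brackets, and the decomposition of the underlying space under $so(5)$. These are Propositions 4.1, 4.6, 4.9 and 4.10, 4.12, 4.14 of \cite{ALP2}; our numbering refers to the arXiv version of November 2022. The proof solves a linear system over $\O(S^4)$, computes the commutators one by one, multiplies the generators by spherical harmonics and counts dimensions, and then applies the twist theory of \cite{ALP1}. A second derivation, carried out on the deformed algebras, is part of the study of Atiyah sequences and connections in \cite{ALP3}. For a general description of these algebras through Hopf algebroids see \cite{Han}.

In this paper we reverse the order of the argument and begin with the highest weight vectors. Such a vector is determined by its restriction to one suitable fibre. The invariant vector fields on that fibre form a space of dimension three or six, and a glance at the action of $sl(2)$ leaves only one or two possible restrictions. This gives the decomposition, and the generation statement follows at once. No linear system, spherical harmonics, tensor product rule or branching rule is needed. In \S\ref{sec:twist} we reduce the braided problem to the classical one by a direct check of phases. The result is stated in \S\ref{sec:gen} as Theorem~\ref{thm:main}, and the fibre argument is in \S\ref{sec:fibre}. The proof uses no result of \cite{ALP1,ALP2,ALP3}, only complete reducibility and the elementary theory of highest weights. Appendix~\ref{app:table} spells out the brackets and corrects five misprinted entries of the table in \cite{ALP2}. Appendix~\ref{app:star}, which is independent of the rest, gives a short proof of the theorem of \cite{ALP2} on twisting braided Hopf $*$-algebras.

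Several ingredients are classical. The rescaling in \S\ref{sec:twist} is Scheunert's \cite{Sch}, and is the torus case of the map $\mathcal D$ of \cite{ALP1}. Our three-index expression for the generators is that of the Pauli--Lubanski vector. The principle that a highest weight section is determined by its value on an open orbit of a Borel subgroup is standard, see \cite{VK}. Finally, the two classical gauge algebras are spaces of two-forms on $S^4$, so their multiplicities can also be found from Frobenius reciprocity and branching rules, cf.\ \cite{IT,Fol}. Our contribution is to let the one-fibre argument do all of the classical work, for both bundles simultaneously.

\section{Braided derivations of twisted bundles}\label{sec:twist}

We work over $\IC$. Let $A=\O(P)$ be the $*$-algebra of polynomial functions on the total space of one of the two bundles of \S\ref{sec:bundles}. It has a coaction $\delta$ of $H=\O(G)$, for $G$ the structure group, with subalgebra of coinvariants $B$. A linear map $X:A\to A$ is \emph{equivariant} if $\delta\circ X=(X\ot\mathrm{id})\circ\delta$ and \emph{vertical} if $X(B)=0$. We write $\DerH(A)$ for the equivariant derivations and $\aut_B(A)$ for the vertical ones among them. Both have the involution $X^*(a)=-X(a^*)^*$.

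\subsection{The deformed algebras}
Two commuting equivariant derivations $H_1,H_2$ grade $A$ by their joint eigenvalues, the \emph{weights} $s\in\frac12\IZ^2$. The involution reverses weights. For $\theta\in\IR$ consider the antisymmetric bicharacter
\[
\gamma(r,s):=e^{-\pi i\theta(r_1s_2-r_2s_1)} .
\]
The algebra $A_\theta$ is the space $A$, with the same $\delta$ and $*$, and with product
\begin{equation}\label{prod}
a\bu a'=\gamma(s,s')\,\epsilon(t,t')\,aa'
\end{equation}
on elements of weights $s,s'$. For the instanton bundle $\epsilon=1$. For the orthogonal bundle the structure group is deformed too: then $\epsilon=\gamma^{-1}$, and $t,t'$ are the weights of $a,a'$ for the maximal torus of $G$. All we need about this second grading is that equivariant maps preserve it and that $t=0$ on $B$. The subspace $B$ with the product \eqref{prod} is $B_\theta=\O(S^4_\theta)$.

\subsection{Braided derivations}
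A linear map has weight $r$ if it raises weights by $r$. Any linear map $A\to A$ is the pointwise finite sum of its homogeneous components. The twist used in \cite{ALP2} is $\F=e^{\pi i\theta(H_1\ot H_2-H_2\ot H_1)}$, and its $R$-matrix $\F^{-2}$ acts on a pair of weights $r,s$ by $\gamma(r,s)^2$. So the definitions given there read as follows. A \emph{braided derivation} of $A_\theta$ is a linear map whose component $\psi$ of weight $r$ satisfies, for each $r$,
\begin{equation}\label{leibniz}
\psi(a\bu a')=\psi(a)\bu a'+\gamma(r,s)^2\,a\bu\psi(a')
\end{equation}
whenever $a$ has weight $s$. With $\psi'$ of weight $r'$ and $b\in B_\theta$, the bracket, module structure and involution are
\begin{gather*}
[\psi,\psi']_\theta=\psi\circ\psi'-\gamma(r,r')^2\,\psi'\circ\psi ,\\
(b\bu\psi)(a)=b\bu\psi(a),\qquad
\psi^*(a)=-\gamma(r,s)^{-2}\,\psi(a^*)^* .
\end{gather*}
The equivariant braided derivations form $\DerH(A_\theta)$. The vertical ones among them form the braided gauge algebra $\aut_{B_\theta}(A_\theta)$.

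For a map $X$ of weight $r$ and an element $a$ of weight $s$ put $\wt X(a):=\gamma(r,s)X(a)$, and extend linearly in $a$ and $X$.

\begin{lem}\label{lem:twist}
The map $X\mapsto\wt X$ is a linear bijection of $\DerH(A)$ onto $\DerH(A_\theta)$ and of $\aut_B(A)$ onto $\aut_{B_\theta}(A_\theta)$. For $X,X'$ and $b\in B$ of weights $r,r'$ and $w$,
\begin{equation}\label{transport}
[\wt X,\wt X']_\theta=\gamma(r,r')\,\wt{[X,X']},\qquad
b\bu\wt X=\gamma(w,r)\,\wt{bX},\qquad
(\wt X)^*=\wt{X^*}.
\end{equation}
\end{lem}

\begin{proof}
A map is equivariant, or vertical, exactly when all its components are, because $\delta$ and $B$ are graded. A derivation or braided derivation has finitely many non-zero components, since each component is determined by its values on the finitely many coordinates. So we need only consider an equivariant linear map $X$ of weight $r$. Clearly $\wt X$ is equivariant, and it is vertical exactly when $X$ is. As $X$ preserves the second grading,
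\begin{multline*}
\wt X(a\bu a')-\wt X(a)\bu a'-\gamma(r,s)^2\,a\bu\wt X(a')\\
=\gamma(r,s+s')\gamma(s,s')\epsilon(t,t')\,\big(X(aa')-X(a)a'-aX(a')\big).
\end{multline*}
This proves that the two maps are bijections. The formulas \eqref{transport} follow from
\begin{gather*}
\wt X\wt X'(a)=\gamma(r,r')\gamma(r+r',s)\,XX'(a),\\
b\bu\wt X(a)=\gamma(w,r)\gamma(w+r,s)\,bX(a),\qquad
(\wt X)^*(a)=\gamma(-r,s)\,X^*(a).\qedhere
\end{gather*}
\end{proof}

\section{The gauge algebras of the two bundles over $S^4_\theta$}

\subsection{The bundles and their symmetry}\label{sec:bundles}
The algebra $B=\O(S^4)$ has generators $u_1$, $u_2$, $u_3=u_1^*$, $u_4=u_2^*$ and $u_5=x=x^*$. Writing $u_I^*=u_{I'}$, the sphere relation is $\sum_Iu_Iu_{I'}=1$.

The \emph{instanton bundle} has $P=S^7\subset\IC^4$ and $G=SU(2)$, with
\[
u_1=\sqrt2\,(z_1z_3^*+z_2^*z_4),\quad u_2=\sqrt2\,(z_2z_3^*-z_1^*z_4),\quad
x=|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2 .
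\]
The \emph{orthogonal bundle} has $P=SO(5)$ and $G=SO(4)$, and the $u_I$ are the coordinates of the last column. We put $k=1$ in the first case and $k=2$ in the second, so that $\dim G=3k$.

In both cases $Spin(5)$ acts on $P$, linearly in the coordinates, by bundle automorphisms that cover the rotations of $S^4$. Hence $\g=so(5,\IC)$ acts on $A$ by equivariant derivations. The span $V$ of the $u_I$ is its vector representation. Under the usual isomorphism of $\g$-modules $\Lambda^2V\simeq\g$, the element $u_I\wedge u_J$ goes to the element $L_{IJ}$ determined by
\begin{equation}\label{L}
L_{IJ}(u_M)=\delta_{J'M}\,u_I-\delta_{I'M}\,u_J .
\end{equation}
In particular $L_{IJ}^*=-L_{I'J'}$. The Cartan generators and positive root vectors of \cite{ALP2} are
\[
H_1=L_{13},\quad H_2=L_{24},\quad E_{10}=L_{51},\quad E_{01}=L_{52},\quad E_{11}=L_{21},\quad E_{1-1}=L_{41},
\]
and $E_{-r}=E_r^*$. The six displayed elements span a Borel subalgebra $\gb$. The $u_I$ have weights $w_I=(1,0),(0,1),(-1,0),(0,-1),(0,0)$, and each $z_a$ has a weight $(\pm\frac12,\pm\frac12)$.

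The highest weight $(m_1,m_2)$ of a finite-dimensional irreducible $\g$-module satisfies $m_1-m_2\in\IN_0$. As in \cite{ALP2}, $[d(2,n)]$ is the module of highest weight $(n+1,1)$. By Weyl's formula its dimension is $\frac12(n+1)(n+4)(2n+5)$.

Put $\ga:=\aut_B(A)$. Since $\g$ preserves $B$, it acts on $\ga$ by commutators. Restriction to the span $C$ of the coordinates of $P$ embeds $\ga$ into the $\g$-module $\mathrm{Hom}(C,A)$, which is a union of finite-dimensional submodules. Hence $\ga$ is a direct sum of finite-dimensional irreducible modules.

\subsection{The generators and the main theorem}\label{sec:gen}
Define a linear map $Z:\Lambda^3V\to\DerH(A)$ by
\begin{equation}\label{Z}
Z_{IJK}=Z(u_I\wedge u_J\wedge u_K):=u_IL_{JK}+u_JL_{KI}+u_KL_{IJ}.
\end{equation}
The ten elements so obtained are
\begin{equation}\label{names}
\begin{aligned}
K_1&=Z_{245},& W_{10}&=Z_{124},& W_{01}&=Z_{213},& W_{11}&=Z_{521},& W_{1-1}&=Z_{514},\\
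K_2&=Z_{135},& W_{-10}&=Z_{324},& W_{0-1}&=Z_{413},& W_{-1-1}&=Z_{534},& W_{-11}&=Z_{523}.
\end{aligned}
\end{equation}
For the orthogonal bundle these are the generators of \cite{ALP2}. For the instanton bundle that paper uses twice these elements, and the coordinates $\alpha=\sqrt2u_1$, $\beta=\sqrt2u_2$. We also need
\[
Y_{11}:=\sum\nolimits_Iu_{I'}Z_{I21}=xW_{11}+u_1W_{01}-u_2W_{10}.
\]

\begin{lem}\label{lem:Z}
The map $Z$ is a $\g$-module map into $\ga$. For each $n\in\IN_0$, the elements $u_1^nW_{11}$ and $u_1^nY_{11}$ have weight $(n+1,1)$ and commute with the positive root vectors.
\end{lem}

\begin{proof}
By \eqref{L} the six terms of $Z_{IJK}(u_M)$ cancel in pairs, so $Z_{IJK}$ is vertical. Since $[T,bL]=T(b)L+b[T,L]$ for $T\in\g$, each arrow in $\Lambda^3V\to V\ot\Lambda^2V\simeq V\ot\g\to\DerH(A)$ is a $\g$-module map, and their composite is $Z$. As $\sum_Iu_{I'}\ot u_I$ is invariant, $\eta\mapsto\sum_Iu_{I'}Z(u_I\wedge\eta)$ is a $\g$-module map as well. It remains to note that by \eqref{L} the positive root vectors kill $u_1$, $u_2\wedge u_1$ and $u_5\wedge u_2\wedge u_1$.
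\end{proof}

\begin{thm}\label{thm:main}
The following hold for both bundles and all $\theta\in\IR$.
\begin{enumerate}[(i)]
\item The left $B_\theta$-module $\aut_{B_\theta}(A_\theta)$ is generated by the ten elements $\wt K_j$, $\wt W_r$.

\item For $\omega\in\Lambda^3V$ of weight $s$, and $r=w_I+w_J+w_K$,
\begin{equation}\label{bracket}
[\wt Z_{IJK},\wt Z(\omega)]_\theta=\gamma(r,s)\sum_{\mathrm{cyclic}}\gamma(r+s,w_I)\;u_I\bu\wt Z(L_{JK}\,\omega),
\end{equation}
the sum being over the cyclic permutations of $I,J,K$. For $\psi,\psi'\in\aut_{B_\theta}(A_\theta)$ and $b,b'\in B_\theta$, of weights $r,r'$ and $w,w'$,
\begin{equation}\label{generic}
[b\bu\psi,b'\bu\psi']_\theta=\gamma(r,w')^2\;b\bu b'\bu[\psi,\psi']_\theta .
\end{equation}

\item The involution satisfies $\wt K_j^*=\wt K_j$, $\wt W_r^*=\wt W_{-r}$ and
\[
(b\bu\psi)^*=\gamma(r,w)^2\,b^*\bu\psi^*,\qquad [\psi,\psi']_\theta^*=[\psi'^*,\psi^*]_\theta .
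\]

\item The map $X\mapsto\wt X$ identifies $\aut_{B_\theta}(A_\theta)$ with the $so(5)$-module $\ga$, and
\begin{align*}
\aut_{\O(S^4)}(\O(S^7))&=\bigoplus_{n\ge0}\,[d(2,n)],\\
\aut_{\O(S^4)}(\O(SO(5)))&=\bigoplus_{n\ge0}\,[d(2,n)]\;\oplus\;\bigoplus_{n\ge1}\widehat{[d(2,n-1)]} .
\end{align*}
Here $[d(2,n)]$ has highest weight vector $u_1^nW_{11}$, and $\widehat{[d(2,n-1)]}$ is a second copy of $[d(2,n-1)]$, with highest weight vector $u_1^{n-1}Y_{11}$. Both consist of combinations of the generators \eqref{names} with polynomial coefficients of degree $n$.
\end{enumerate}
\end{thm}

\subsection{Restriction to one fibre}\label{sec:fibre}
A derivation of $A$ is a complex polynomial vector field on $P$. Those in $\ga$ are $G$-invariant and tangent to the fibres. Let $\Phi$ be the fibre over the point
\[
o:\qquad u_1=u_3=\tfrac1{\sqrt2},\qquad u_2=u_4=u_5=0 .
\]

\begin{lem}\label{lem:rigid}
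If $X\in\ga$ satisfies $[\gb,X]\subseteq\IC X$ and $X|_\Phi=0$, then $X=0$.
\end{lem}

\begin{proof}
All functions in the space $X(A)$ vanish on $\Phi$. This space is stable under each $T\in\gb$, because $T(Xa)=X(Ta)+[T,X]a$. It is also stable under the fundamental vector fields of $G$, which commute with $X$.

These two families of fields span the complex tangent space of $P$ at any $p\in\Phi$. Indeed the second spans the vertical directions, while by \eqref{L} the elements $H_1,E_{1-1},E_{11},E_{10}$ project at $o$ to non-zero multiples of $\partial_{u_1}-\partial_{u_3}$, $\partial_{u_2}$, $\partial_{u_4}$, $\partial_{u_5}$. So every function in $X(A)$ vanishes at $p$ together with all its derivatives. It is real analytic and $P$ is connected, hence it is zero.
\end{proof}

Let $\gf$ be the Lie algebra of $G$-invariant complex vector fields on $\Phi$. It has dimension $\dim G=3k$. By \eqref{L}, the subalgebra $\gs\simeq sl(2)$ spanned by $H_2=L_{24}$, $E_{01}=L_{52}$ and $E_{0-1}=L_{45}$ projects to zero at $o$. Its elements are thus tangent to $\Phi$ and restrict to elements of $\gf$. In this way $\gf$ is an $\gs$-module, and restriction $\ga\to\gf$ is a map of $\gs$-modules.

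\begin{lem}\label{lem:fibre}
The kernel of $E_{01}$ on $\gf$ has basis $W_{11}|_\Phi$ for the instanton bundle, and $W_{11}|_\Phi$, $Y_{11}|_\Phi$ for the orthogonal bundle.
\end{lem}

\begin{proof}
Evaluating the coefficients in \eqref{Z} at $o$ gives
\[
W_{11}|_\Phi=\tfrac1{\sqrt2}\,L_{52}|_\Phi,\qquad Y_{11}|_\Phi=\tfrac12\,(L_{21}+L_{32})|_\Phi .
\]
On $SO(5)$ these are independent, since left translation is a free action. On $S^7$ the first is non-zero: $H_2$ has no zeros because $H_2(z_a)=\pm\frac12z_a$, so the simple Lie algebra $\gs$ embeds into $\gf$. In either case Lemma~\ref{lem:Z} shows that we have $k$ independent vectors killed by $E_{01}$, with $H_2$-eigenvalue $1$. They are the highest weight vectors of a direct sum of $k$ three-dimensional $\gs$-modules. This sum is all of $\gf$, as $\dim\gf=3k$.
\end{proof}

\begin{prop}\label{prop:hw}
Every highest weight vector of $\ga$ has weight $(n+1,1)$ for some $n\in\IN_0$. A basis of those of weight $(n+1,1)$ is $u_1^nW_{11}$ for the instanton bundle, and $u_1^nW_{11}$, $u_1^nY_{11}$ for the orthogonal bundle.
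\end{prop}

\begin{proof}
Let $X\neq0$ be a highest weight vector of weight $(m_1,m_2)$. Then $X|_\Phi$ is non-zero by Lemma~\ref{lem:rigid}, and it is killed by $E_{01}$. By Lemma~\ref{lem:fibre} it has $H_2$-eigenvalue $1$. So $m_2=1$, and $m_1=n+1$ with $n\in\IN_0$. Since $u_1$ is a non-zero constant on $\Phi$, the same lemma shows that the listed vectors are independent and that some combination $X'$ of them agrees with $X$ on $\Phi$. By Lemma~\ref{lem:Z}, $X-X'$ has weight $(n+1,1)$ and commutes with the positive root vectors. Lemma~\ref{lem:rigid} now gives $X=X'$.
\end{proof}

\subsection{The braided Lie algebras}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\ga$ is a direct sum of finite-dimensional irreducible modules, Proposition~\ref{prop:hw} is the decomposition in (iv). The products of a monomial of degree $n$ in the $u_I$ with a generator \eqref{names} span a $\g$-submodule, which contains $u_1^nW_{11}$ and, for $n\ge1$, $u_1^{n-1}Y_{11}$. This gives the last assertion of (iv), and with it $\ga=B\,Z(\Lambda^3V)$. Lemma~\ref{lem:twist} then yields (i) and the identification in (iv).

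For vertical $X$ one has $[bL,X]=b[L,X]$. So Lemma~\ref{lem:Z} gives
\[
[Z_{IJK},Z(\omega)]=\sum_{\mathrm{cyclic}}u_I\,Z(L_{JK}\,\omega).
\]
Here $Z(L_{JK}\,\omega)$ has weight $r+s-w_I$, and $\gamma(w_I,r+s-w_I)^{-1}=\gamma(r+s,w_I)$. Thus \eqref{transport} turns this identity into \eqref{bracket}. For $\psi=\wt X$ and $\psi'=\wt X'$, both sides of \eqref{generic} equal $\gamma(w,r)\gamma(w',r')\gamma(w+r,w'+r')$ times the image of $bb'[X,X']$. Finally, (iii) follows by \eqref{transport} from $Z_{IJK}^*=-Z_{I'J'K'}$, $(bX)^*=b^*X^*$ and $[X,X']^*=[X'^*,X^*]$.
\end{proof}

The description of all equivariant derivations, \cite[Props.~4.8, 4.13]{ALP2}, is a by-product.

\begin{cor}
The $B_\theta$-module $\DerH(A_\theta)$ is generated by the $\wt H_j$ and $\wt E_r$, with the brackets obtained from those of $so(5)$ by \eqref{transport}.
\end{cor}

\begin{proof}
An equivariant derivation $X$ of $A$ preserves $B$, and $\sum_Ju_{J'}X(u_J)=0$ by the sphere relation. So by \eqref{L} the derivation $X-\sum_{I,J}u_IX(u_J)L_{I'J'}$ is vertical. Hence $X\in B\g+\ga=B\g$, and Lemma~\ref{lem:twist} applies.
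\end{proof}

\appendix

\section{The brackets of the generators}\label{app:table}

For comparison with \cite[Table 1]{ALP2} we write out \eqref{bracket}; the list is not used in the proof. Put $q=e^{\pi i\theta}$. As an example take $W_{01}=Z_{213}$ and $\omega=u_1\wedge u_2\wedge u_4$. Then $L_{13}\,\omega=\omega$, $L_{32}\,\omega=u_1\wedge u_2\wedge u_3$ and $L_{21}\,\omega=0$, so
\[
[\wt W_{01},\wt W_{10}]_\theta=q\,\big(q^{-1}u_2\bu\wt W_{10}-q\,u_1\bu\wt W_{01}\big).
\]
Each entry below is \eqref{bracket}, applied either directly or after exchanging the arguments by $[\psi,\psi']_\theta=-\gamma(r,r')^2[\psi',\psi]_\theta$. We omit the tildes, the symbol $\bu$ and the subscript $\theta$.
{\small
\begin{align*}
[K_1,W_{01}]&=xW_{01}-u_2K_2 & [K_2,W_{01}]&=q^{-1}u_1^*W_{11}+qu_1W_{-11}\\
[K_1,W_{1-1}]&=-xW_{1-1}+qu_2^*W_{10} & [K_2,W_{1-1}]&=xW_{1-1}-q^{-1}u_1W_{0-1}\\
[K_1,W_{10}]&=q^{-1}u_2W_{1-1}-qu_2^*W_{11} & [K_2,W_{10}]&=xW_{10}-u_1K_1\\
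[K_1,W_{11}]&=xW_{11}-q^{-1}u_2W_{10} & [K_2,W_{11}]&=xW_{11}+qu_1W_{01}\\
[K_1,K_2]&=u_1^*W_{10}-u_1W_{-10} & [W_{01},W_{1-1}]&=u_2W_{1-1}+qu_1(K_2-K_1)\\
[W_{01},W_{10}]&=u_2W_{10}-q^2u_1W_{01}\quad(\dagger) & [W_{01},W_{11}]&=u_2W_{11}\\
[W_{1-1},W_{10}]&=q^{-2}u_1W_{1-1}\quad(\dagger) & [W_{1-1},W_{11}]&=-q^{-2}u_1W_{10}\quad(\dagger)\\
[W_{10},W_{11}]&=u_1W_{11} & [W_{-1-1},W_{1-1}]&=q^{-2}u_2^*W_{0-1}\\
[W_{-10},W_{01}]&=q^2u_2W_{-10}+u_1^*W_{01} & [W_{-11},W_{01}]&=q^2u_2W_{-11}\\
[W_{10},W_{-10}]&=u_2^*W_{01}+u_2W_{0-1} & [W_{0-1},W_{01}]&=-u_1^*W_{10}-u_1W_{-10}\quad(\dagger)
\end{align*}
\begin{align*}
[W_{-1-1},W_{01}]&=q^2u_2W_{-1-1}-qu_1^*(K_1+K_2)\\
[W_{-1-1},W_{10}]&=q^{-2}u_1W_{-1-1}+q^{-1}u_2^*(K_1+K_2)\quad(\dagger)\\
[W_{-10},W_{1-1}]&=-u_1^*W_{1-1}+q^{-1}u_2^*(K_2-K_1)\\
[W_{-1-1},W_{11}]&=-x(K_1+K_2)-u_1W_{-10}-u_2W_{0-1}\\
[W_{-11},W_{1-1}]&=x(K_1-K_2)-u_2^*W_{01}+u_1W_{-10}
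\end{align*}
}%
The remaining brackets follow from braided antisymmetry and Theorem~\ref{thm:main}(iii).

After the rescaling noted below \eqref{names}, the list agrees with the table in the November 2022 version of \cite{ALP2}, except for the five entries marked $(\dagger)$. Four of these differ in a phase, and ours is the phase that the twisting rules of that paper assign to its own classical commutators. The fifth, $[W_{0-1},W_{01}]$, differs in the sign of one term. This bracket must be self-adjoint, which the expression printed there is not.

\section{Twisting braided Hopf $*$-algebras}\label{app:star}

Let $(K,\R)$ be a quasitriangular Hopf $*$-algebra with $\R^{*\ot*}=\R^{-1}$, and let $\F$ be a twist with $\F^{*\ot*}=(S\ot S)\F_{21}$. Put $\kappa(h):=S^{-1}(h^*)$. A \emph{braided Hopf $*$-algebra} is a Hopf algebra $L$ in the category of $K$-modules, with an antilinear antimultiplicative involution such that
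\begin{equation}\label{bstar}
(h\trl y)^*=\kappa(h)\trl y^*,\qquad \Delta_L(y^*)=\R_{21}\trl\Delta_L(y)^{*\ot*}.
\end{equation}
We take for granted Drinfeld twisting without involutions \cite{Maj,ALP1}. It says that $K_\F$, with coproduct $\Delta_\F=\F\Delta(\cdot)\F^{-1}$ and $\R_\F=\F_{21}\R\F^{-1}$, is a quasitriangular Hopf algebra, and that $L_\F$, with product $m_L\circ(\F^{-1}\trl)$ and coproduct $\F\trl\Delta_L$, is a Hopf algebra in $K_\F$-modules. The next statement is \cite[Thm.~3.9]{ALP2}. We prove it by working with $\kappa$, the conjugation familiar from \cite{BM}, which the twist leaves unchanged.

\begin{prop}
The map $*_\F:=S_\F\circ\kappa$ makes $K_\F$ a Hopf $*$-algebra with $\R_\F^{*_\F\ot*_\F}=\R_\F^{-1}$. With the involution of $L$, $L_\F$ is a braided Hopf $*$-algebra over $K_\F$.
\end{prop}

\begin{proof}
Hopf $*$-structures correspond, by $*=S\circ\kappa$, to antilinear involutive algebra automorphisms $\kappa$ that reverse the coproduct. Indeed for such a $\kappa$ the map $\kappa S\kappa$ is an antipode for the opposite coproduct, so it is $S^{-1}$, and $S\kappa$ is an involution. Since $(S\ot S)\R=\R$, the hypotheses read $(\kappa\ot\kappa)\R=\R^{-1}$ and $(\kappa\ot\kappa)\F=\F_{21}$. Hence $\kappa$ reverses $\Delta_\F$ too, and $(\kappa\ot\kappa)\R_\F=\F\R^{-1}\F_{21}^{-1}=\R_\F^{-1}$. This proves the first claim, and the first condition in \eqref{bstar} is unchanged.

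For $\xi\in L\ot L$ we have $(\F^{\pm1}\trl\xi)^{*\ot*}=\F_{21}^{\pm1}\trl\xi^{*\ot*}$. The lower sign shows that $*$ reverses the twisted product. The upper sign gives
\[
\F\trl\Delta_L(y^*)=\F\R_{21}\F_{21}^{-1}\trl\big(\F\trl\Delta_L(y)\big)^{*\ot*}.
\]
This is the second condition in \eqref{bstar} for $L_\F$, as $\F\R_{21}\F_{21}^{-1}=(\R_\F)_{21}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPS} P.~Aschieri, P.~Bieliavsky, C.~Pagani, A.~Schenkel, \emph{Noncommutative principal bundles through twist deformation}, Commun. Math. Phys. 352 (2017) 287--344.

\bibitem{ALP1} P.~Aschieri, G.~Landi, C.~Pagani, \emph{Braided Hopf algebras and gauge transformations}, arXiv:2203.13811.

\bibitem{ALP2} P.~Aschieri, G.~Landi, C.~Pagani, \emph{Braided Hopf algebras and gauge transformations II: $*$-structures and examples}, Math. Phys. Anal. Geom. 26 (2023) 13; arXiv:2211.02986.

\bibitem{ALP3} P.~Aschieri, G.~Landi, C.~Pagani, \emph{Atiyah sequences of braided Lie algebras and their splittings}, arXiv:2312.00495.

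\bibitem{BM} E.~J.~Beggs, S.~Majid, \emph{Bar categories and star operations}, Algebr. Represent. Theory 12 (2009) 103--152.

\bibitem{CL} A.~Connes, G.~Landi, \emph{Noncommutative manifolds, the instanton algebra and isospectral deformations}, Commun. Math. Phys. 221 (2001) 141--159.

\bibitem{Fol} G.~B.~Folland, \emph{Harmonic analysis of the de Rham complex on the sphere}, J. Reine Angew. Math. 398 (1989) 130--143.

\bibitem{Han} X.~Han, \emph{Braided Hopf algebroids and Lie algebroids}, arXiv:2609.19563.

\bibitem{IT} A.~Ikeda, Y.~Taniguchi, \emph{Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\IC)$}, Osaka J. Math. 15 (1978) 515--546.

\bibitem{LS} G.~Landi, W.~van Suijlekom, \emph{Principal fibrations from noncommutative spheres}, Commun. Math. Phys. 260 (2005) 203--225.

\bibitem{Maj} S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

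\bibitem{Sch} M.~Scheunert, \emph{Generalized Lie algebras}, J. Math. Phys. 20 (1979) 712--720.

\bibitem{Var} J.~C.~V\'arilly, \emph{Quantum symmetry groups of noncommutative spheres}, Commun. Math. Phys. 221 (2001) 511--523.

\bibitem{VK} \`E.~B.~Vinberg, B.~N.~Kimel'fel'd, \emph{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. 12 (1978) 168--174.

\end{thebibliography}

\end{document}
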